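# VOLUME FORMS OF BICOVARIANT DIFFERENTIAL CALCULI

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a bicovariant calculus with a bi-invariant quantum metric on a factorisable Kac algebra has a volume form if and only if its braiding is involutive. For a general quasitriangular quantum group we show, under a non-degeneracy assumption, that a self-dual irreducible representation of dimension greater than one gives a volume form only in the Temperley–Lieb case, that of $SL_q(2)$. Both results rest on an identity for calculi on an arbitrary Hopf algebra. It determines the degree of a volume form from the metric and the braid action on three copies of the cotangent space, whenever that action is semisimple.

## 1 Introduction

The first order bicovariant calculi on a semisimple factorisable quantum group were classified by Majid [1]. They are sums of basic calculi, one for each non-trivial irreducible representation $V$, with invariant forms $V^*\otimes V$. The corresponding results for $G_q$ are in [3, 4]. The problem of higher order calculi was left open in [1].

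Woronowicz [2] extends each first order calculus, with space of invariant forms $U$, to an exterior algebra with invariant part $\Lambda=\Lambda(U)$. This is the smallest possibility, being a quotient of every graded super-Hopf algebra generated by the functions and the 1-forms. Integration and Hodge theory require a *volume form*, by which we mean a degree $N$ with $\Lambda^N\neq0=\Lambda^{N+1}$. If $\Lambda$ has none, then neither does any of the larger algebras.

A volume form exists for the standard calculi on $GL_q(n)$ [5], whereas the orthogonal and symplectic calculi behave badly [6, 7]. For finite groups the question is that of finite-dimensionality of a Nichols algebra [10, 11, 12]. The difficulty is that $N$ need not equal $\dim U$. For example, the calculi of transpositions on $S_3,S_4,S_5$ have dimensions $3,6,10$, but $N=4,12,40$ [9].

We consider calculi with a bi-invariant quantum metric, the starting point of quantum Riemannian geometry [8]. In Section 2 we prove an identity which, for irreducible $U$ and a metric of non-zero trace, reads
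$$N\,(3P-1)=2 .$$
Here $P$ is an explicit number computed on $U^{\otimes3}$. In Section 3 we test the identity on finite groups and derive inequalities from it in the unitary case. Section 4 contains the classification results, Proposition 4.1 and Theorem 4.2. They decide the existence of a volume form for every calculus of [1] which has a metric, on every factorisable Kac algebra. We do not settle the case without a metric; see Section 5. We work over $\mathbb C$.

## 2 Role of the metric

Let $\mathcal Z$ be a braided tensor category in the sense of [15], with braiding $\Psi$, and let $U\ne0$ be an object. The main example is the space of invariant forms of a finite-dimensional bicovariant calculus, in the category of crossed modules of any Hopf algebra with invertible antipode.

We regard $U$ as odd and write $c_{X,Y}$ for the braiding with the Koszul sign included. Thus $c=c_{U,U}=-\Psi$. Numerical subscripts give the position of a braiding in a tensor product. The tensor algebra $T$ of $U$ is a braided Hopf algebra with $U$ primitive. If $p$ is the projection to degree one, Woronowicz's antisymmetriser on $U^{\otimes n}$ is $A_n=p^{\otimes n}\Delta^{(n)}$, and $\Lambda=\bigoplus U^{\otimes n}/\ker A_n$ is a quotient Hopf algebra. We use three standard facts [13, 14].

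1. The Hopf algebra $\Lambda$ is also the image of $\bigoplus A_n$ in the shuffle Hopf algebra. Hence reversing all arrows in $\mathcal Z$ gives the same $\Lambda$, with the product $m$ and coproduct $\Delta$ exchanged. Reversing the order of tensor factors also gives the same $\Lambda$.
2. If $U=\bigoplus U_i$, then $\Lambda$ is multigraded and contains each $\Lambda(U_i)$.
3. If there is a volume form, then $\Lambda^N$ is the object of left integrals. It is invertible, and it contains every subobject of $\Lambda$ killed by left multiplication by $U$.

A *symmetric pair* consists of morphisms $f:1\to U\otimes U$ and $g:U\otimes U\to1$ with $\Psi f=f$ and $g\Psi=g$. Put
$$\delta=gf\in\mathbb C,\qquad Z=(g\otimes1)(1\otimes f),\qquad v=f\otimes1_U,\qquad w=g\otimes1_U .$$
A *bi-invariant quantum metric* is a symmetric pair with $Z=\mathrm{id}$. Degenerate pairs will also be useful. Naturality gives $c_1^{\pm1}c_2^{\pm1}v=1\otimes f$ and $wc_2^{\pm1}c_1^{\pm1}=1\otimes g$. Since $c_1v=-v$ and $wc_1=-w$, we get
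$$wc_2^{\pm1}v=-Z,\qquad (1\otimes g)(f\otimes1)=Z.\tag{1}$$

We call $U$ *regular* if $\Psi_1,\Psi_2$ generate a semisimple subalgebra of $\mathrm{End}(U^{\otimes3})$. This holds if $\Psi$ is unitary or self-adjoint. It also holds in every braided fusion category [17]. For regular $U$, let $\Pi$ be the central idempotent of that subalgebra which projects onto $\Psi_1=\Psi_2=1$, and define
$$K=3\,w\Pi v-\delta\,\mathrm{id}\ \in\mathrm{End}(U).\tag{2}$$
For the rest of this section $U$ is regular and $(f,g)$ is a symmetric pair.

**Lemma 2.1** *There are morphisms $\iota:U\to U^{\otimes3}$ and $\pi:U^{\otimes3}\to U$ such that*
$$A_3\iota=(c_2-c_2^{-1})v,\qquad \pi A_3=w(c_2-c_2^{-1}),\qquad w(c_2-c_2^{-1})\iota=2K-4Z .$$

**Proof** Put $R=\Psi_1\Psi_2$, $S=\Psi_1\Psi_2\Psi_1$ and $C=1+R+R^2$. Let $M\subseteq\mathrm{Hom}(U,U^{\otimes3})$ be the braid group module generated by $v$. The central element $S^2=R^3$ fixes $v$, so it acts trivially on $M$. On $M$ we therefore have $\Psi_1=R^2S$ and $\Psi_2=SR^2$. From $\Psi_1v=v$ and $w\Psi_1=w$ we get $Sv=Rv$ and $wS=wR^2$. It follows that
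$$(c_2-c_2^{-1})v=(1-S)R^2v=(1-S)Cv,$$
$$w(c_2-c_2^{-1})=-wR(1-S)=-wC(1-S)\quad\text{on }M.$$
Also $A_3=1-R^2S-SR^2+R+SRS-S$ on $M$. This agrees with $(1-S)C$ on the $(-1)$-eigenspace of $S$.

The elements $R,S$ generate the braid group and $M$ is semisimple. We can therefore write $v=\Pi v+(1-S)a+(1-R)a'$ with $a,a'\in M$. Set $\iota=(1-S)a$. Then $S\iota=-\iota$ and $C\iota=Cv-3\Pi v$. Hence $A_3\iota=(1-S)Cv$, which is the first equation, and
$$w(c_2-c_2^{-1})\iota=-2wCv+6w\Pi v .$$
Now $wv=\delta$ and $wR^2v=wSv=wRv=Z$, which gives the third equation. Reversing arrows in the construction of $\iota$ gives $\pi$. ∎

We next twist the product of $\Lambda$ to first order by $g$, and the coproduct by $f$, following the usual cocycle twisting of Drinfeld and Doi. Lemma 2.1 shows that both deformations are trivial. The information we want lies in the commutator of the two trivialisations.

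For an endomorphism $\phi$ of $T$ or $\Lambda$ write
$$\partial\phi=\phi m-m(\phi\otimes1+1\otimes\phi).$$
Put $\ell=(p\otimes1)\Delta$, $r=(1\otimes p)\Delta$ and $\sigma=g(p\otimes p)$. Using convolution on the braided tensor square, define
$$\mu_L=\sigma*m=(g\otimes m)(1\otimes c_{\Lambda,U}\otimes1)(\ell\otimes\ell),$$
$$\mu_R=m*\sigma=(m\otimes g)(1\otimes c_{U,\Lambda}\otimes1)(r\otimes r),$$
and $\mu=\mu_L-\mu_R$. The same definitions apply to $T$. With $\bar r=c_{U,\Lambda}^{-1}r$, naturality gives
$$\mu=(g\otimes1)(1\otimes(\ell-\bar r))\quad\text{on }U\otimes\Lambda.\tag{3}$$

**Lemma 2.2** *There are an endomorphism $\nabla$ of $\Lambda$ of degree $-2$ and a derivation $D$ of degree $2$ such that*
$$\partial\nabla=\mu,\qquad \Delta D=(D\otimes1+1\otimes D)\Delta+f\cdot\Delta-\Delta\cdot f,\qquad \nabla D|_U=2K-4Z .$$
*The dots denote the product of the braided tensor algebra $\Lambda\otimes\Lambda$.*

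**Proof** We first work on $T$. Since $pm=p\otimes\epsilon+\epsilon\otimes p$, we have
$$\sigma(m\otimes1)+\sigma\otimes\epsilon=\sigma(1\otimes m)+\epsilon\otimes\sigma .$$
Convolving this on either side with the triple product shows that $\mu_L$ and $\mu_R$ are Hochschild 2-cocycles. Since $m$ is a coalgebra map, we also have
$$\Delta\mu=(\sigma\otimes m\otimes m-m\otimes m\otimes\sigma)\Delta^{(3)}_{T\otimes T}=(\mu\otimes m+m\otimes\mu)\Delta_{T\otimes T}.\tag{4}$$

Let $\nabla$ vanish in degrees $0$ and $1$, and define it recursively by $\nabla m=m(1\otimes\nabla)+\mu$ on $U\otimes T$. The cocycle $\partial\nabla-\mu$ vanishes when its first argument has degree at most one. It therefore vanishes identically, by induction on that degree. By (4), the map $\Delta\nabla-(\nabla\otimes1+1\otimes\nabla)\Delta$ is then a derivation along $\Delta$. It vanishes on $U$, so $\nabla$ is a coderivation.

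By (3), $\nabla$ is zero in degree two and equals $w(c_2-c_2^{-1})=\pi A_3$ in degree three. Thus $p\nabla=\pi\,p^{\otimes3}\Delta^{(3)}$, and the coderivation property gives
$$A_{n-2}\nabla=\sum_{i=0}^{n-3}(1^{\otimes i}\otimes\pi\otimes1^{\otimes(n-3-i)})A_n .$$
Hence $\nabla$ descends to a coderivation of $\Lambda$.

The same argument with arrows reversed produces $D$. Its restriction to $U$, viewed as a map into $\mathrm{im}\,A_3$, is $(c_2-c_2^{-1})v$. So $D|_U$ is represented by $\iota$, and Lemma 2.1 gives the last equation. ∎

Let $x:U\otimes\Lambda\to\Lambda$ be left multiplication, and let $y=m\,c_{\Lambda,U}^{-1}:U\otimes\Lambda\to\Lambda$ be braided right multiplication. Put
$$\ell_Z=(Z\otimes1)\ell,\qquad E_L=(x+y)\ell_Z .$$
Let $E_R$ be the operator defined in the same way with the order of tensor factors reversed. By (1) this reversal does not change $Z$.

**Proposition 2.3** *Let $\hat K$ be the derivation of $\Lambda$ which extends $K$. Then*
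$$2\hat K=\nabla D-D\nabla+E_L+E_R .$$

**Proof** On $U$ we have $E_L=E_R=2Z$, so the right hand side restricts to $2K$. It remains to show that it is a derivation.

For $\nu:\Lambda\otimes\Lambda\to\Lambda$ write $\nu^D=\nu(D\otimes1+1\otimes D)-D\nu$. Since $D$ is a derivation,
$$\partial(\nabla D-D\nabla)=\mu_L^D-\mu_R^D .$$
Put $h=x-y$. Applying $p\otimes1$ to the formula for $\Delta D$ gives
$$\ell D=(1\otimes D)\ell+\lambda,\qquad\lambda=(1\otimes h)(f\otimes1).$$
Here we used $pD=0$ and the identity $(c_{\Lambda,U}\otimes1)(1\otimes f)=(1\otimes c_{\Lambda,U}^{-1})(f\otimes1)$.

Let $G=(g\otimes1)(1\otimes c_{\Lambda,U})$, so that $\mu_L=m(G\otimes1)(\ell\otimes\ell)$. Then
$$\mu_L^D=m(G\otimes1)(\lambda\otimes\ell+\ell\otimes\lambda).$$
By naturality and (1),
$$G(\lambda\otimes1)=-h(Z\otimes1)c_{\Lambda,U},\qquad (G\otimes1)(1\otimes1\otimes f)=c_{\Lambda,U}^{-1}(Z\otimes1).$$
Therefore
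$$\mu_L^D=-m(hc_{\Lambda,U}\otimes1)(1\otimes\ell_Z)+m(1\otimes h)(c_{\Lambda,U}^{-1}\ell_Z\otimes1).\tag{5}$$

On the other hand, we have
$$\ell_Zm=(1\otimes m)\big(\ell_Z\otimes1+(c_{\Lambda,U}\otimes1)(1\otimes\ell_Z)\big),$$
$$x(1\otimes m)=m(x\otimes1),\qquad y(1\otimes m)=m(1\otimes y)(c_{\Lambda,U}^{-1}\otimes1).$$
Together with associativity, these give
$$\partial(x\ell_Z)=m(hc_{\Lambda,U}\otimes1)(1\otimes\ell_Z),\qquad \partial(y\ell_Z)=-m(1\otimes h)(c_{\Lambda,U}^{-1}\ell_Z\otimes1).$$
So (5) says that $\mu_L^D=-\partial E_L$.

Reversing the order of tensor factors exchanges $\mu_L$ with $\mu_R$. It also exchanges $f\cdot\Delta$ with $\Delta\cdot f$, and so replaces $D$ by $-D$. Hence $-\mu_R^D=-\partial E_R$, which completes the proof. ∎

**Theorem 2.4** *Let $U$ be regular, with a symmetric pair $(f,g)$. If $\Lambda(U)$ has a volume form, then $\hat K$ acts on $\Lambda^N$ by $2\delta$. In particular, suppose that $U=\bigoplus U_i$, that $K$ acts on $U_i$ by a scalar $\kappa_i$, and that the volume form has multidegree $(N_i)$. Then*
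$$\sum_i\kappa_iN_i=2\delta.\tag{6}$$

**Proof** Both $x$ and $y$ vanish on $U\otimes\Lambda^N$. Expanding $\ell x=0$, $\ell y=0$ and $\bar rx=0$ by the braided Leibniz rules gives, on $U\otimes\Lambda^N$,
$$(1\otimes x)(c\otimes1)(1\otimes\ell)=(1\otimes y)(c^{-1}\otimes1)(1\otimes\ell)=(1\otimes x)(c^{-1}\otimes1)(1\otimes\bar r)=-\mathrm{id}.\tag{7}$$
Apply the partial trace $\phi\mapsto(g\otimes1)(1\otimes\phi)(f\otimes1)$ to the first two expressions. By (1) we obtain $x\ell_Z=y\ell_Z=\delta$ on $\Lambda^N$. Thus $E_L=2\delta$ there, and likewise $E_R=2\delta$. Since $D\Lambda^N=0$, Proposition 2.3 reduces the theorem to showing that $\nabla\Lambda^N=0$.

On $U\otimes\Lambda^N$ we have $0=\nabla x=x(1\otimes\nabla)+\mu$. Multiply on the left by a further copy of $U$. Using $1\otimes g=wc_2^{\pm1}c_1^{\pm1}$ and (7), we find on $U\otimes U\otimes\Lambda^N$ that
$$x(1\otimes g\otimes1)(1\otimes1\otimes\ell)=-gc\otimes1=g\otimes1,$$
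$$x(1\otimes g\otimes1)(1\otimes1\otimes\bar r)=-gc^{-1}\otimes1=g\otimes1 .$$
By (3) this gives $x(1\otimes\mu)=0$, and hence $U\cdot U\cdot\nabla\Lambda^N=0$. By fact 3, no non-zero subobject of degree below $N$ is killed by $U$. Applying this twice gives $\nabla\Lambda^N=0$. ∎

For irreducible $U$ and $\delta\neq0$, write $w\Pi v=\delta P$. Then (6) is the formula of the Introduction. If $\Psi^2=\mathrm{id}$, then $\Pi v=Cv/3$, so
$$K=2Z.\tag{8}$$
For the usual calculus on a compact Lie group we thus recover $N=\delta=\dim U$.

## 3 Calculi on finite groups and Kac algebras

For the functions on a finite group, a conjugacy class $\mathcal C$ gives a calculus with basis $\{e_a\}_{a\in\mathcal C}$ and braiding $\Psi(e_a\otimes e_b)=e_{aba^{-1}}\otimes e_a$. Let $\psi(k)$ be the number of points of the projective line over $\mathbb Z/k$.

**Proposition 3.1** *Let $\mathcal C$ be a class of involutions and $b\in\mathcal C$. If the calculus has a volume form of degree $N$, then*
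$$N\sum_{a\in\mathcal C}\Big(\frac3{\psi(\mathrm{ord}\,ab)}-1\Big)=2|\mathcal C| .$$

**Proof** Take $f=\sum e_a\otimes e_a$ and let $g$ be its transpose, so that $\delta=|\mathcal C|$. The term $a$ contributes to $w\Pi v(e_b)$ the proportion of triples in the braid orbit of $(a,a,b)$ whose first two entries agree.

Let $k=\mathrm{ord}\,ab$, and label the reflections of $\langle a,b\rangle$ by $\mathbb Z/k$. A triple with product $b$ is determined by its two successive differences $(s,t)$. The braid generators send these to $(s,t+s)$ and $(s-t,t)$. The orbit therefore consists of all primitive vectors, and the proportion with $s=0$ is $1/\psi(k)$. Now apply (6). ∎

For the transpositions in $S_n$ this becomes
$$(6-n)N=2n(n-1).$$
It gives the known degrees $1,4,12,40$ for $n=2,\dots,5$. It also shows that there is no volume form for $n\ge6$, in agreement with the recent theorem of [12]. For the reflections of a dihedral group of order $2k$, with $k$ an odd prime, it becomes $(5-k)N=2(k+1)$, in agreement with [11]. These known cases are independent checks on Theorem 2.4.

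Now let $\mathcal Z$ be a unitary fusion category with unitary braiding. An example is the category of crossed modules of a *Kac algebra*, that is, a finite-dimensional Hopf $C^*$-algebra. Every object is regular and $\Pi$ is an orthogonal projection.

Let $X$ be simple of dimension $d>1$, and let $f_X:1\to X^*\otimes X$ be an isometry. There are two cases.

- If $X\cong X^*$, we identify them and assume $\Psi f_X=f_X$. Put $\hat X=X$ and $f=f_X$.
- If $X\not\cong X^*$, we assume $\Psi^2f_X=f_X$. Put $\hat X=X\oplus X^*$ and $f=f_X+\Psi f_X$.

With $g=f^\dagger$ this is a symmetric pair, with $\delta=1$ or $2$ respectively. For simple $Y$ define
$$\rho(X)=\frac{\dim\ker(\Psi-1)|_{X\otimes X}}{d^2},\qquad \rho(X,Y)=\frac{\dim\ker(\Psi^2-1)|_{X\otimes Y}}{d\,\dim Y}.$$

**Proposition 3.2**

*(a) If $X\cong X^*$ and $\Lambda(X)$ has a volume form, then $2d^2\rho(X)>d^2-2d+3$. Equivalently, $\dim\Lambda^2<\frac12(d-1)(d+3)$.*

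*(b) If $X\not\cong X^*$ and $\Lambda(\hat X)$ has a volume form, then $\rho(X)>\frac12$.*

*(c) Let $U\supseteq\hat X$ be multiplicity-free, and extend $(f,g)$ by zero. On a simple summand $Y$ outside $\hat X$, the operator $K$ acts by a real scalar which is at most $-(1-\rho(X,Y))$.*

**Proof** On a simple summand $Y$, the operator $K$ is the scalar $3\|\Pi(f\otimes1_Y)\|^2-\delta$. Put $v_1=f_X\otimes1_Y$. Then $\Pi(f\otimes1_Y)=\delta\,\Pi v_1$. For $t\in\mathrm{End}(X\otimes Y)$ we have
$$\langle v_1,(1\otimes t)v_1\rangle=\frac{\mathrm{Tr}\,t}{d\,\dim Y}.\tag{9}$$

(a) Take $Y=X$. Let $z$ be the orthogonal projection of $v_1$ onto the fixed space of $\Psi_2$, and let $z'=1\otimes f$. By (9), $\|z\|^2=\rho$, where $\rho=\rho(X)$. Also $\|z'\|=1$. The number $u=\langle z,z'\rangle=\langle v_1,z'\rangle$ has modulus $1/d$ and is real by (1).

Every affine combination of $z$ and $z'$ has the same image under $\Pi$ as $v_1$. Taking the shortest one gives
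$$\|\Pi v_1\|^2\le\frac{\rho-u^2}{\rho+1-2u}.$$
By (6) the left side exceeds $1/3$. Hence $2\rho>1-2u+3u^2\ge1-2/d+3/d^2$.

(b) Define $z$ as in (a). The vectors $z$, $\Psi_1z$ and $\Psi_2\Psi_1z$ lie in orthogonal summands of $\hat X^{\otimes3}$, and each has image $\Pi v_1$. Averaging them gives $\|\Pi v_1\|^2\le\rho/3$. So $K\le4\rho-2$ on $X$. The same bound holds on $X^*$, because $\rho(X^*)=\rho(X)$. By (6), $4\rho-2>0$.

(c) Let $z$ be the projection of $v_1$ onto the fixed space of $\Psi_2^2$, so that $\|z\|^2=\rho(X,Y)$. The triple $(X^*,X,Y)$ has $3\delta$ distinct orderings. Averaging one braid translate of $z$ for each ordering gives $\|\Pi v_1\|^2\le\rho(X,Y)/(3\delta)$. Hence $K\le-\delta(1-\rho(X,Y))$ on $Y$. ∎

The closely related inequality $\dim\Lambda^2\le\frac12d(d+1)$ is the hypothesis of the classification over groups in [10]. In (a) an inequality of this kind is instead a consequence of finiteness.

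## 4 Calculi on factorisable quantum groups

Let $\mathcal M$ be the category of finite-dimensional representations of a quasitriangular quantum group $H$, or of finite-dimensional comodules of a dual quasitriangular one. Denote its braiding by $b$. Give $\mathcal M^{\rm op}$ the braiding $b^{-1}$, so that duality identifies it with $\mathcal M$ with reversed braiding.

There is a faithful exact braided functor from $\mathcal M\boxtimes\mathcal M^{\rm op}$ to crossed modules, and it is an equivalence in the factorisable case [18]. By [1, Section 4], the invariant forms of the calculus attached to an irreducible representation are the image of
$$U_V=V\boxtimes V,\qquad\Psi=b\boxtimes b^{-1}.$$
In other words, the braid group acts by conjugation on $\mathrm{End}_{\mathbb C}(V^{\otimes n})$. Other conventions replace $V$ by $V^*$ or $\Psi$ by its inverse, which does not affect the existence or degree of a volume form.

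**Proposition 4.1** *Let $V$ be irreducible with $\dim V>1$, and suppose that $b_1,b_2$ generate a semisimple algebra on $V^{\otimes3}$. Suppose that some polynomial $e$ in $b_{V,V}$ is a projection onto a one-dimensional representation $J$ of finite order, for example the trivial one. Then $\Lambda(U_V)$ has a volume form if and only if $b_{V,V}$ is a linear combination of $1$ and $e$. In that case $N=4$.*

**Proof** Write $e=ij$, with $i:J\to V\otimes V$ and $ji=\mathrm{id}$. The invertible object $I=J\boxtimes J$ has trivial self-braiding and trivial double braiding with $U_V$. We may de-equivariantise the tensor category generated by $U_V$ with respect to $I$ [15, §8.23]. This applies a faithful exact braided functor which sends $I$ to $1$. Then $f=i\boxtimes j$ and $g=j\boxtimes i$ form a symmetric pair with $\delta=1$. The object $U_V$ is regular, since tensor products of semisimple group representations are semisimple in characteristic zero.

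Let $\mathcal A$ be the algebra generated by $b_1,b_2$. We have $e_1\mathcal Ae_1\subseteq\mathrm{End}(J\otimes V)=\mathbb C$, so $e_1$ is a primitive idempotent. Hence $\xi=i\otimes1$ generates a simple $\mathcal A$-module $F$, of dimension $k$ say, and $j\otimes1$ generates its dual.

Under $F\otimes F^*=\mathrm{End}\,F$, the morphism $v$ is an idempotent of rank one, and $w$ is the functional $\mathrm{tr}(v\,\cdot)$. By Schur's lemma $\Pi v=\mathrm{id}_F/k$. Thus $K=3/k-1$, and a volume form must satisfy
$$(3-k)N=2k.\tag{10}$$

Since $V$ is irreducible, $i$ is non-degenerate. So a polynomial in $b_2$ which kills $\xi$ is the zero operator. If there is a volume form, then (10) gives $k\le2$, and so $b_{V,V}$ satisfies an equation of degree at most $k$. As $e\ne0,1$, we get $k=2$, $b_{V,V}\in\mathbb C1+\mathbb Ce$ and $N=4$.

Conversely, let $b_{V,V}\in\mathbb C1+\mathbb Ce$, with eigenvalue ratio $\zeta$. The braid relation reads
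$$e_1e_2e_1-\gamma e_1=e_2e_1e_2-\gamma e_2,\qquad\gamma=-\zeta/(1-\zeta)^2 .$$
The two sides are multiples of $e_1$ and $e_2$ respectively. These idempotents are distinct, because $(1-e_2)\xi\ne0$, so both sides vanish. The braid representations therefore factor through the Temperley–Lieb algebras.

Those algebras act faithfully on the tensor powers of the two-dimensional representation of $SL_q(2)$, for suitable $q$. For that representation $\Lambda$ is a quotient of the Koszul dual of the $2\times2$ quantum matrices, which has Hilbert series $(1+t)^4$. Hence $A_5=0$ there, and so $A_5=0$ for $V$. ∎

For the vector representations of $O_q(n)$ with $n\geq3$ and $Sp_q(n)$ with $n\ge4$, at generic $q$, we have $k=3$. These calculi lie exactly on the boundary $K=0$.

We now come to the main result. Let $H$ be a factorisable Kac algebra, with quasitriangular structure $\mathcal R$. We assume no compatibility between $\mathcal R$ and the $*$-structure. By [1], the bicovariant calculi on $A=H^*$ correspond to sets $\Sigma$ of non-trivial irreducible representations, with $U=\bigoplus_{V\in\Sigma}U_V$.

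**Theorem 4.2** *The calculus given by $\Sigma$ has a bi-invariant quantum metric if and only if $\Sigma$ is closed under duality. In that case the following are equivalent.*

*(i) The calculus has a volume form.*

*(ii) $\mathcal R_{21}\mathcal R$ acts by a scalar on $V\otimes W$ for all $V,W\in\Sigma$.*

*(iii) $\Psi^2=\mathrm{id}$.*

*(iv) $\dim\Lambda^j=\binom{\dim U}{j}$ for all $j$.*

**Proof** Every braiding on a unitary fusion category is unitary [16], so we are in the setting of Section 3. The $U_V$ are pairwise non-isomorphic simple objects with $U_V^*\cong U_{V^*}$. A metric therefore forces $\Sigma$ to be closed under duality.

Conversely, let $i:1\to V^*\otimes V$ be an isometry. Then $f_{U_V}=i\boxtimes i^\dagger$ is independent of the phase of $i$, so $\Psi f_{U_V}=f_{U_{V^*}}$. This gives the symmetric pair of Section 3 on $\hat U_V$, with $Z=(\dim V)^{-2}$. Rescaling and summing these pairs gives a metric.

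Conditions (ii) and (iii) are equivalent, because $\Psi^2$ is conjugation by $\mathcal R_{21}\mathcal R$. Suppose they hold. The twist of each $U_V$ is trivial, so a $j$-cycle has trace $\dim U$ on $U^{\otimes j}$. Taking the trace of $A_j/j!$ gives (iv), which implies (i). It remains to deduce (ii) from (i), and we do this in two steps.

*Step 1: $b^2$ is a scalar on $V\otimes V$ for each $V\in\Sigma$.* We may assume that $n=\dim V\ge2$. Put $d=n^2$, and let $x_1\ge\dots\ge x_s$ be the dimensions of the eigenspaces of $b_{V,V}$. Then
$$\sum x_i=d,\qquad \sum x_i^2=d^2\rho(U_V),\qquad|\mathrm{tr}\,b_{V,V}|=n .$$
The last equation holds because the trace is $n$ times the twist of $V$. It shows that $s\ge2$.

Suppose that $s\ge3$. The strict triangle inequality gives $x_1-(d-x_1)<n$. Since $d+n$ is even, this means
$$x_1\le\tfrac12(d+n)-1.$$

If $V\not\cong V^*$, the sequence $(x_i)$ is majorised by $\big(\frac{d+n}2-1,\frac{d-n}2,1\big)$. Hence
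$$2\sum x_i^2\le d^2-d-2n+4<d^2,$$
contrary to Proposition 3.2(b).

If $V\cong V^*$, Proposition 4.1 shows that no $x_i$ equals $1$. So $n\ge3$, and $(x_i)$ is majorised by $\big(\frac{d+n}2-1,\frac{d-n}2-1,2\big)$. Hence
$$2\sum x_i^2\le d^2-3d+12\le d^2-2d+3,$$
contrary to Proposition 3.2(a).

Thus $s=2$. The ratio $\zeta$ of the two eigenvalues is a root of unity, by Vafa's theorem [15, §8.18], and
$$d=x_1^2+x_2^2+2x_1x_2\,\mathrm{Re}\,\zeta .$$
So $\mathrm{Re}\,\zeta$ is rational. Suppose that $\zeta\ne-1$. Then $\mathrm{Re}\,\zeta\ge-\frac12$, and
$$d\ge x_1^2-x_1x_2+x_2^2\ge d^2/4.$$
This forces $d=4$, $x_1=x_2=2$, and $\zeta$ a primitive cube root of unity. If $V\not\cong V^*$, this again contradicts Proposition 3.2(b).

If $V\cong V^*$, let $\xi=i\otimes1$, and rescale $b$ so that $b_1\xi=\xi$. Then $\xi$ generates a unitary module of the three-strand Hecke algebra, on which the full twist is a scalar. The irreducible modules containing a vector fixed by $b_1$ are the trivial one, with full twist $1$, and the two-dimensional one, with full twist $-\zeta^3=-1$. Only one of these can occur. The projection of $\xi$ onto the fixed space of $b_2$ therefore has squared norm $1$ or $-\zeta/(1-\zeta)^2=\frac13$. But formula (9), applied in $\mathcal M$, shows that this squared norm is $\frac12$. This contradiction proves that $\zeta=-1$.

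*Step 2: distinct summands.* Having a scalar double braiding is preserved when either factor is dualised, or is tensored with a one-dimensional representation. By Step 1, therefore, $\Psi^2=\mathrm{id}$ on each $\hat U_V\otimes\hat U_V$.

Suppose that the double braiding on $V\otimes W$ is not a scalar, for some $V,W\in\Sigma$ of dimensions $n,n'$. Then $n,n'\ge2$ and $W\not\cong V,V^*$. Let $W'$ be $W$ or $W^*$. The double braiding on $V\otimes W'$ has no one-dimensional eigenspace $J$, since otherwise $W'\cong V^*\otimes J$ and it would be a scalar. So it has at least two eigenspaces, each of dimension at least two. This gives
$$1-\rho(U_V,U_{W'})\ge\frac{4(nn'-2)}{(nn')^2}\ge\frac2{nn'} .$$

The subalgebra $\Lambda(\hat U_V\oplus\hat U_W)$ has a volume form, of bidegree $(N_V,N_W)$ say. Use the symmetric pair supported on $\hat U_V$. By (8), $K=2/n^2$ on $\hat U_V$. By Proposition 3.2(c), $K\le-2/(nn')$ on $\hat U_W$. So (6) gives
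$$\frac{2N_V}{n^2}-\frac{2N_W}{nn'}>0,\qquad\text{that is,}\qquad \frac{N_V}{n}>\frac{N_W}{n'} .$$
Exchanging $V$ and $W$ gives the opposite inequality. This contradiction proves (ii). ∎

Suppose in addition that $\Sigma$ generates $\mathcal M$. Then (ii) implies that each $V\otimes V^*$ with $V\in\Sigma$ has trivial double braiding with every representation. Factorisability then forces $\dim V=1$. So a generating calculus with a metric and a volume form exists only when $H$ is the group algebra of a finite abelian group.

## 5 Concluding remarks

The negative statements above apply to every graded super-Hopf algebra generated by the given first order calculus, since each one maps onto Woronowicz's. In these cases a volume form cannot be recovered by a different choice of such an exterior algebra.

Two cases remain open. The first is that of a semisimple factorisable Hopf algebra with no $C^*$-structure, if one exists. Theorem 2.4 and Proposition 4.1 apply to it, but the estimates of Proposition 3.2 use positivity.

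The second is that of calculi without a metric, such as $U_V$ with $V\not\cong V^*$. The standard calculi on $GL_q(n)$ show that volume forms can occur there. Proposition 4.1 suggests that they occur only when $b_{V,V}$ satisfies a quadratic equation. We have not proved this, because our construction of $\nabla$ and $D$ needs an invariant quadratic relation.

## References

[1] S. Majid, Classification of bicovariant differential calculi, q-alg/9608016; J. Geom. Phys. 25 (1998).

[2] S. L. Woronowicz, Differential calculus on compact matrix pseudogroups (quantum groups), Commun. Math. Phys. 122 (1989).

[3] P. Baumann and F. Schmitt, Classification of bicovariant differential calculi on quantum groups (a representation-theoretic approach), Commun. Math. Phys. 194 (1998).

[4] I. Heckenberger and K. Schmüdgen, Classification of bicovariant differential calculi on the quantum groups $SL_q(n+1)$ and $Sp_q(2n)$, q-alg/9707032.

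[5] A. Schüler, Differential Hopf algebras on quantum groups of type A, J. Algebra 214 (1999).

[6] G. E. Arutyunov, A. P. Isaev and Z. Popowicz, Poincaré–Birkhoff–Witt property for bicovariant differential algebras on simple quantum groups, q-alg/9502002.

[7] I. Heckenberger and A. Schüler, Exterior algebras related to the quantum group $\mathcal O(O_q(3))$, Czech. J. Phys. 48 (1998).

[8] E. J. Beggs and S. Majid, *Quantum Riemannian Geometry*, Springer, 2020.

[9] S. Majid, Noncommutative differentials and Yang–Mills on permutation groups $S_N$, in *Hopf Algebras in Noncommutative Geometry and Physics*, Dekker, 2005.

[10] M. Graña, I. Heckenberger and L. Vendramin, Nichols algebras of group type with many quadratic relations, Adv. Math. 227 (2011).

[11] I. Heckenberger, E. Meir and L. Vendramin, Finite-dimensional Nichols algebras of simple Yetter–Drinfeld modules (over groups) of prime dimension, Adv. Math. 444 (2024).

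[12] N. Andruskiewitsch, I. Angiono, I. Heckenberger, S. Lentner, C. Reiher and L. Vendramin, Higher Fomin–Kirillov algebras are infinite-dimensional, arXiv:2610.10144.

[13] I. Heckenberger and H.-J. Schneider, *Hopf Algebras and Root Systems*, AMS, 2020.

[14] Yu. Bespalov, T. Kerler, V. Lyubashenko and V. Turaev, Integrals for braided Hopf algebras, J. Pure Appl. Algebra 148 (2000).

[15] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, *Tensor Categories*, AMS, 2015.

[16] C. Galindo, On braided and ribbon unitary fusion categories, Canad. Math. Bull. 57 (2014).

[17] P. Godfard, Semisimplicity of conformal blocks, preprint, 2025.

[18] N. Yu. Reshetikhin and M. A. Semenov-Tian-Shansky, Quantum $R$-matrices and factorization problems, J. Geom. Phys. 5 (1988).
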